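# Double affine Hecke algebras at roots of unity and small resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varagnolo and Vasserot realized the spherical double affine Hecke algebra of $GL_n$, at certain roots of unity, as the global sections of an Azumaya algebra with no higher cohomology. We give a short proof of their theorem. It stays in characteristic zero, uses no Poisson geometry, and applies to every odd order $l>1$.

## Contents

- Introduction
- 1\. Quantum differential operators
- 2\. Specialization to a root of unity
- 3\. The spherical algebra
- 4\. The Azumaya algebra and its cohomology
- A. Appendix
- References
- List of notations

## Introduction

Let $\tau$ be a root of unity of odd order $l>1$, and let $\zeta\in\mathbb C^\times$. By quantum Hamiltonian reduction, Varagnolo and Vasserot [VV] construct a sheaf of algebras $\mathfrak T_\zeta$ over a deformation $T_\zeta$ of the Hilbert scheme of $n$ points of $(\mathbb C^\times)^2$. Their main result, [VV, thm. 4.2.1], compares it with the spherical subalgebra $\mathbf{SH}_\zeta$ of the double affine Hecke algebra (DAHA) of $GL_n$. Both are algebras over a commutative ring $\mathcal L$.

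Call $\zeta$ *admissible* if $\sum_{w\in\Sigma_n}\zeta^{2\ell(w)}\ne0$ and $\zeta^{2l}$ is not a root of unity of order $2,3,\dots,n$. We prove the following.

**Theorem.** *(a) The sheaf $\mathfrak T_\zeta$ is an Azumaya algebra of PI-degree $l^n$.*

*(b) If $\zeta$ is admissible, then $H^0(T_\zeta,\mathfrak T_\zeta)\simeq\mathbf{SH}_\zeta$ as $\mathcal L$-algebras, and $H^i(T_\zeta,\mathfrak T_\zeta)=0$ for $i>0$.*

In [VV] the order $l$ is a power of a large prime $p$, and $(\tau,\zeta)$ lies on a fixed curve $\tau^a=\zeta^b$. Part (b) is proved there for $\zeta^{2l}=1$, under inequalities on $a,b$. Such a $\zeta$ is admissible once $p>2n|a|$, so the statement above contains theirs.

The model for [VV] is the work [BFG] on rational Cherednik algebras in positive characteristic. The case $\tau=1$ is studied in [O]. Ganev, Jordan and Safronov [GJS] proved the Azumaya property for multiplicative quiver varieties and odd $l$, using Poisson orders, a nondegeneracy theorem and the study of a distinguished fiber; see also [CGJ]. The spherical DAHA has been identified with the quantum reduction formally in [J], for $n=2$ away from roots of unity in [BJ], and for generic parameters in [W]. We know of no proof of (b) other than that of [VV], which goes through reduction modulo $p$.

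Our method is to let $\zeta$ vary. The varieties $T_\zeta$ form a smooth family $\mathcal T$ with a proper map $\pi$ to $\operatorname{Spec}\mathcal L[t^{\pm1}]$. The Hilbert–Chow morphism is only semismall, but $\pi$ is small over the admissible locus. The proof has three parts.

- The sheaf $\mathfrak T$ over $\mathcal T$ is an Azumaya algebra. This follows from an identity between $R$-matrices and from the finite global dimension of the quantum group.
- Smallness makes $\pi_*\mathfrak T$ reflexive. Hence it suffices to compare it with the spherical DAHA in codimension one, where the latter is the ring of invariants in a localized quantum torus.
- The PBW theorem for the DAHA then shows that $\pi_*\mathfrak T$ is locally free. For a small map, this forces the higher direct images to vanish.

Thus the vanishing is a consequence of the computation of the global sections. We do not need Poisson orders, reduction modulo $p$, good filtrations on the reduction, the dimension count for the moment fiber, or generators for the whole spherical DAHA.

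Several ideas are borrowed. Radial parts come from Etingof and Kirillov [EK], and their use for quantum reduction from [VV]. The reduction of matrix algebras is as in [BFG], [VV]. The comparison of orders away from two discriminants is taken from [VV]. The family $\mathcal T$ plays the role of Kaledin's twistor deformation [Ka], and depth arguments like the one in 4.2 are familiar for flops [VdB] and Procesi bundles [L]. Lemma 2.4.2 is modelled on Alekseev's untwisting of moduli algebras [A], and Proposition 3.2.1 on the theory of Galois orders [FO].

Sections 1.1–1.3, 2.1 and 2.3 recall the construction of the objects in the theorem. Only this construction is taken from [VV], and it is also available in [J], [GJS]. Section 1.4 treats radial parts, section 2 the family and the fibers of the algebra before reduction, and section 3 the DAHA. The theorem is proved in section 4. Two elementary verifications are left to the appendix.

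## 1. Quantum differential operators

### 1.1. Quantum groups

Let $G=GL_n(\mathbb C)$, with diagonal torus $H$ and Weyl group $\Sigma_n$. The weight lattice $\mathbb Z^n$ has basis $(\varepsilon_i)$. Put $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ and $\omega_i=\varepsilon_1+\dots+\varepsilon_i$, and let $\rho$ be the half-sum of the positive roots.

Let $\mathcal A$ be the local ring of $\mathbb C[q]$ at $q=\tau$. Blackboard letters denote $\mathcal A$-algebras, and the corresponding bold letters their specializations at $q=\tau$.

Let $\mathbb U$ and $\dot{\mathbb U}$ be the De Concini–Kac and Lusztig forms of $U_q(\mathfrak{gl}_n)$. We write $k_i=k_{\alpha_i}$, denote the antipode by $\iota$, and use the coproduct
$$\Delta e_i=k_i^{-1}\otimes e_i+e_i\otimes1,\qquad \Delta f_i=1\otimes f_i+f_i\otimes k_i,\qquad\Delta k_\lambda=k_\lambda\otimes k_\lambda .$$
The $R$-matrix $R=\sum r^+\otimes r^-$ satisfies
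$$R\Delta=\Delta^{op}R,\qquad(\Delta\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta)R=R_{13}R_{12}.$$

The letters $V,W$ stand for $\dot{\mathbb U}$-modules of type 1 which are free of finite rank over $\mathcal A$. Their coefficients span the quantized function algebra $\mathbb F$. Let $C=C_V\in\operatorname{End}V\otimes\mathbb F$ be the matrix of coefficients, and let $c_{ij}$ be its entries for the vector representation. The two translation actions and the adjoint action are
$$u\triangleright C=Cu,\qquad C\triangleleft u=uC,\qquad u\cdot f=u_{(2)}\triangleright f\triangleleft\iota(u_{(1)}).$$
The elements $z_i=c_{1i}$ generate a $q$-polynomial algebra $\mathbb P$, on which $\dot{\mathbb U}$ acts by $\triangleright$.

### 1.2. Equivariant matrices

Let $A$ be a module algebra over the quantum group. A matrix $Z\in\operatorname{Hom}(V,W)\otimes A$ is *equivariant* if left multiplication by $Z$ is a module map $V\otimes A\to W\otimes A$. Subscripts $1,2$ refer to two auxiliary modules, and $A$ occupies the third place.

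The reflection equation algebra $\mathbb F'$ is $\mathbb F$, with the adjoint action and a twisted product. If $j:\mathbb F'\to A$ is an equivariant algebra homomorphism, then $P=j(C)$ is an invertible equivariant matrix and
$$j(C_2C_1)=P_1R_{12}P_2R_{12}^{-1},\qquad [R_{21}P_1R_{12},P_2]=0. \tag{1.2.1}$$
Here $C_2C_1$ is computed in $\mathbb F$. For $j=\mathrm{id}$ the first formula determines the twisted product. There is an equivariant homomorphism $\kappa:\mathbb F'\to\mathbb U$ with $\kappa(C)=R_{21}R$.

Put $\Lambda=\mathbb C[x_1^{\pm1},\dots,x_n^{\pm1}]^{\Sigma_n}$. There is an algebra homomorphism $p\mapsto p_P$ from $\Lambda$ to the invariants of $A$ which takes the character of $V$ to $\operatorname{tr}(P_Vk_{-2\rho})$.

### 1.3. Differential operators on $G\times\mathbb A^n$

The algebra $\mathbb D$ is generated by two copies of $\mathbb F'$, with matrices $X$ and $Y$, subject to
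$$R_{21}Y_1R_{12}X_2=X_2R_{21}Y_1R_{21}^{-1}. \tag{1.3.1}$$
Multiplication $\mathbb F'\otimes\mathbb F'\to\mathbb D$ is bijective in either order. The algebra $\mathbb D$ acts on $\mathbb F$: the first copy by left multiplication in $\mathbb F'$, and the second by the right translations $\triangleleft\,\iota\kappa(f)$.

Put $b_i=k_{2\omega_i}$ and $b_0=1$. The localized $q$-Weyl algebra $\mathbb W$ is the algebra of operators on $\mathbb P$ generated by
$$z_i,\qquad\partial_i=z_i^{-1}(b_i-b_{i-1}),\qquad b_n^{-1}.$$
The row $z$, the column $\partial$ and the element $b_n^{-1}$ are equivariant matrices. The action of $\kappa(C)$ on $\mathbb P$ is a matrix $M$ over $\mathbb W$. For the vector representation it is $q^{-2}(1+\partial z)$.

Let $\mathbb S$ be the braided tensor product of $\mathbb W$ and $\mathbb D$. Thus $db=\sum(r^-\cdot b)(r^+\cdot d)$ for $b\in\mathbb W$, $d\in\mathbb D$. If $Z$ is an equivariant matrix over $\mathbb W$ and $D$ is one over $\mathbb D$, then
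$$[R_{21}M_1R_{12},Z_2]=0,\qquad[R_{12}^{-1}D_1R_{12},Z_2]=0,\qquad[R_{21}M_1R_{21}^{-1},D_2]=0. \tag{1.3.2}$$
The first relation is the naturality of the double braiding. The other two restate the braided commutation rule. The algebra $\mathbb S$ acts equivariantly on $\mathbb P\otimes\mathbb F$, by $b\mapsto b\otimes1$ and $d\mapsto\sum r^-\otimes(r^+\cdot d)$.

The quantum moment map is an equivariant homomorphism $\mu:\mathbb F'\to\mathbb S$. The element $\mu(f)$ acts on $\mathbb P\otimes\mathbb F$ as $\kappa(f)$ does, and
$$\mu(f)a=\sum(u\cdot a)\,\mu(f')\quad\text{if}\quad\Delta\kappa(f)=\sum u\otimes\kappa(f'). \tag{1.3.3}$$
Define $\mu_t:\mathbb F'\to\mathbb S[t^{\pm1}]$ by $\mu_t(c_{ij})=q^2t^{-2}\mu(c_{ij})$. It also satisfies (1.3.3). Let $\mathbb J\subset\mathbb S[t^{\pm1}]$ be the left ideal generated by the elements $\mu_t(c_{ij})-\delta_{ij}$.

**1.3.4. Remark.** Our $\mathbb D,\mathbb W,\mathbb S$ are the algebras $\mathbb D',\mathbb R^\pi,\mathbb S^\pi$ of [VV, sec. 1.8–1.10]. There $\mathbb W$ is first obtained by a mirabolic reduction and then made explicit. Like [J] and [W], we start from the explicit form.

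### 1.4. Radial parts

Let $\eta_\lambda$ be the shift $x^\nu\mapsto q^{\lambda\cdot\nu}x^\nu$. Let $\mathbb D_0$ be the algebra of finite sums $\sum a_\lambda\eta_\lambda$, where $a_\lambda\in\mathbb C(q,t,x_1,\dots,x_n)$ has no pole along $q=\tau$.

Define a homomorphism $\varrho:\mathbb F\to\mathcal A[x_1^{\pm1},\dots,x_n^{\pm1}]$ by $\varrho(c_{ij})=\delta_{ij}q^{n+1-2i}x_i$. For $u\in\mathbb U$ of weight $\beta$ we have
$$\varrho(k_\lambda\triangleright f)=\eta_\lambda\varrho(f),\qquad\varrho(f\triangleleft u)=q^{-2\rho\cdot\beta}x^{-\beta}\varrho(u\triangleright f). \tag{1.4.1}$$
Given a $\mathbb U$-module $E$ and $\Psi\in E\otimes\mathbb F$, put $\Psi_u=(1\otimes\varrho)(u\triangleright\Psi)$, where $\triangleright$ acts on the second factor. The next lemma goes back to [EK]. A proof is given in A.1.

**1.4.2. Lemma.** *For each $u\in\mathbb U$ there is $\nabla_u\in\mathbb U\otimes\mathbb D_0$, independent of $t$, with the following properties. Its denominators are products of terms $1-q^mx^\beta$ with $\beta\ne0$. For any $E$ and any $\Psi\in E\otimes\mathbb F$ killed by all $e_i,f_i$, we have $\Psi_u=\nabla_u\Psi_1$ once these terms are inverted.*

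The Macdonald operators with parameters $(q^2,t^2)$, in the variables $x_i^{-1}$, are
$$L_r=\sum_{|I|=r}\ \prod_{i\in I,\,j\notin I}\frac{tx_j-t^{-1}x_i}{x_j-x_i}\ \prod_{i\in I}\eta_{-2\varepsilon_i}.$$
They commute. Let $\mathsf e_r\in\Lambda$ be the elementary symmetric polynomial. Then $L_r$ multiplies the Macdonald polynomial $P_\lambda(x^{-1})$ by $\mathsf e_r(q^{2\lambda}t^{2\rho})$; see [EK, prop. 1.1].

Let $\mathcal F$ be the free product of two copies of $\Lambda$, with scalars extended to $\mathbb C[t^{\pm1}]$. We define two homomorphisms.

- The map $\phi:\mathcal F\to\mathbb S[t^{\pm1}]$ is $p\mapsto p_X$ on the first copy and $p\mapsto p_Y$ on the second.
- The map $\psi:\mathcal F\to\mathbb D_0$ is $p\mapsto p(x)$ on the first copy and $\mathsf e_r\mapsto L_r$ on the second.

**1.4.3. Proposition.** *If $F\in\mathcal F$ and $\phi(F)\in\mathbb J+(q-\tau)\mathbb S[t^{\pm1}]$, then $\psi(F)\in(q-\tau)\mathbb D_0$.*

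*Proof. Step 1.* Let $k$ be an odd positive integer, and put $t=q^k$. Let $I_k\subset\mathbb P\otimes\mathbb F\otimes\mathbb C(q)$ be the space of semi-invariants of weight $\det^{k-1}$. It is killed by $\mathbb J$. For $\Psi\in I_k$, weight considerations give $\Psi_1=z^{(k-1)\omega_n}\otimes\bar\Psi$ for a Laurent polynomial $\bar\Psi$.

Let $U_k$ be the component of degree $n(k-1)$ of $\mathbb P\otimes\mathbb C(q)$, twisted by $\det^{1-k}$. By the Peter–Weyl theorem, $I_k$ is the sum of the spaces of intertwiners $V(\nu)\to U_k\otimes V(\nu)$, where $V(\nu)$ is the simple module of highest weight $\nu$. Under this identification, $\bar\Psi$ is the trace of the intertwiner composed with $x^{-1}$.

These traces are computed in [EK, sec. 4, lemma 1, theorem 1 and main lemma], where both the coproduct and the order of the factors are opposite to ours. A nonzero intertwiner exists exactly when $\nu=\lambda+(k-1)\rho$ with $\lambda$ dominant, and it is unique up to a scalar. Suitably normalized, it gives $\Psi^\lambda\in I_k$ with
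$$\bar\Psi^\lambda=\delta_k\,P_\lambda(x^{-1}),\qquad\delta_k=x^{-(k-1)\rho}\prod_{\alpha>0}\prod_{i=1}^{k-1}(1-q^{2i}x^\alpha).$$

The invariant $p_X$ multiplies $\bar\Psi$ by $p(x)$. The invariant $p_Y$ acts on $\Psi^\lambda$ through the central character of $V(\nu)$, that is, by $p(q^{2(\nu+\rho)})=p(q^{2\lambda}t^{2\rho})$. Therefore
$$\overline{\phi(F)\Psi}=\delta_k\,\psi(F)\,\delta_k^{-1}\,\bar\Psi,\qquad\Psi\in I_k. \tag{1.4.4}$$

By telescoping, $\delta_k\eta_{2\lambda}\delta_k^{-1}=c_\lambda\eta_{2\lambda}$. Here $c_\lambda$ is a product of a power of $t/q$ and of terms $(1-q^at^bx^\alpha)^{\pm1}$, and this expression does not depend on $k$. In particular $c_\lambda$ is a unit of $\mathbb D_0$. Write $\psi(F)=\sum a_\lambda\eta_{2\lambda}$. The operator in (1.4.4) is then $\sum a_\lambda c_\lambda\eta_{2\lambda}$.

*Step 2.* We claim that each $D\in\mathbb S[t^{\pm1}]$ determines a unique $\nabla(D)\in\mathbb D_0$ with the following property. For all large odd $k$ and all $\Psi\in I_k$, the coefficient of $z^{(k-1)\omega_n}$ in $(D\Psi)_1$ is $\nabla(D)\bar\Psi$, taken at $t=q^k$.

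An element of $\mathbb S$ acts as a finite sum of operators $\Psi\mapsto(b\otimes f)(\Psi\triangleleft u)$. Here $f\in\mathbb F$, $u\in\mathbb U$, and $b$ lies in the algebra of operators on $\mathbb P$ generated by $\mathbb W$ and $\mathbb U$. By (1.4.1) and 1.4.2, $(D\Psi)_1$ is obtained from $\Psi_1$ by a fixed finite sum of operators $b'\otimes d$, with $b'$ in the same algebra and $d\in\mathbb D_0$. The diagonal entry of $b'$ at a monomial $z^a$ is a Laurent polynomial in the $q^{a_i}$ with coefficients in $\mathcal A$. At $a=(k-1)\omega_n$ it is a Laurent polynomial in $t$. This proves existence.

The $\eta_\lambda$ restrict to distinct homomorphisms $\Lambda\to\mathbb C(q,x)$, so they are linearly independent over $\mathbb C(q,x)$. Moreover, a rational function of $t$ which vanishes at infinitely many points $q^k$ is zero. This proves uniqueness.

*Step 3.* By uniqueness, $\nabla$ is $\mathcal A[t^{\pm1}]$-linear and kills $\mathbb J$. By (1.4.4) it takes $\phi(F)$ to $\sum a_\lambda c_\lambda\eta_{2\lambda}$. Under the hypothesis on $F$, each $a_\lambda c_\lambda$ therefore vanishes at $q=\tau$, and so does each $a_\lambda$. ∎

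## 2. Specialization to a root of unity

### 2.1. The Frobenius center

Let $\mathbf u$ be the small quantum group. It is a quasi-triangular Hopf algebra of dimension $l^{n^2}$, in which $k_\lambda^l=1$. For an algebra over a central subring, a point used as a subscript denotes the fiber at that point. We use the following standard facts. See [DL] and [GJS, sec. 3–5], and [BG, sec. 2.2] for the global dimension.

**(F1)** The coefficients of Frobenius pull-backs form a central subalgebra $\mathcal O(G)$ of both $\mathbf F$ and $\mathbf F'$. Its coordinates are the elements $c_{ij}^l$ of $\mathbf F$, and $\mathbf u$ acts trivially on it. As $\mathcal O(G)$-modules, $\mathbf F$ and $\mathbf F'$ coincide and are locally free of rank $l^{n^2}$. We have $\mathbf F_1=\mathbf u^*$.

**(F2)** The algebra $\mathbf U$ has finite global dimension. It is free over a central subalgebra $\mathcal O(G^*)$, and $\mathbf U_1=\mathbf u$. The map $\kappa$ restricts to the comorphism of an étale map $G^*\to G$ taking $1$ to $1$.

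**(F3)** The algebra $\mathbf S$ is locally free of finite rank over a central subalgebra $\mathcal O(S)$, where
$$S=\{(g,h,v,\varphi)\in G\times G\times\mathbb C^n\times(\mathbb C^n)^*\ ;\ 1+\varphi v\ne0\}.$$
The matrices $g,h$ come from $X,Y$, and $v_i=\partial_i^l$, $\varphi_i=z_i^l$. The algebra $\dot{\mathbf U}$ acts on $\mathcal O(S)$ through the natural action of $G$. The map $\mu$ restricts to the comorphism of
$$m:S\to G,\qquad m=(1+v\varphi)\,hg^{-1}h^{-1}g.$$

The image of $\kappa$ in $\mathbf u$ is a subalgebra which is stable under the adjoint action and contains the $k_{2\omega_i}$. Since $l$ is odd, it contains every $k_\lambda$, and hence also the $e_i$ and $f_i$. By dimension, $\kappa$ gives an isomorphism $\mathbf F'_1\simeq\mathbf u$. By (F1) and (F2), it therefore identifies the completions of $\mathbf F'$ and $\mathbf U$ at $1$.

### 2.2. The family of deformed Hilbert schemes

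Let $\mathcal M\subset S\times\mathbb C^\times$ be the subscheme $m=t^{2l}$. In the coordinates $a=h^{-1}$ and $w=t^{2l}gh^{-1}v/(1+\varphi v)$, it is the scheme of solutions of
$$ag-t^{2l}ga+w\varphi=0,\qquad a,g\in G, \tag{2.2.1}$$
as in [VV, sec. 4.1].

A point is *stable* if $\ker\varphi$ contains no nonzero subspace preserved by $a$ and $g$. The group $G$ acts freely on the stable locus $\mathcal M^s$. The quotient $\mathcal T=\mathcal M^s/G$ is the Proj of the ring of semi-invariants of weights $\det^r$, $r\ge0$. So it is projective over $\mathcal M/\!\!/G$; see [Ki]. The *deformed Hilbert scheme* $T_\zeta$ is the fiber of $\mathcal T$ at $t=\zeta$.

Put
$$\mathcal L=\mathbb C[x_1^{\pm l},\dots,x_n^{\pm l}]^{\Sigma_n}\otimes\mathbb C[y_1^{\pm l},\dots,y_n^{\pm l}]^{\Sigma_n}.$$
The character of the Frobenius pull-back of a $G$-module with character $p$ is $p(x^l)$. Hence the maps $p\mapsto p_X$ and $p\mapsto p_Y$ send $\mathcal L$ to $\mathcal O(S)^G$. They give the morphism
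$$\pi:\mathcal T\to\operatorname{Spec}\mathcal L[t^{\pm1}]$$
which records $t$ and the characteristic polynomials of $g$ and $h$.

Let $\Omega\subset\mathbb C^\times$ be the admissible locus. It is open and contains $1$. A proper surjective map between smooth irreducible varieties of equal dimension is *small* if $c>2d$ whenever a point of codimension $c$, closed or not, has a fiber of dimension $d>0$. The following is proved in A.2.

**2.2.2. Proposition.** *(a) The map $t^{-2l}m$ is smooth at each point of $\mathcal M^s$, and $\mathcal T$ is smooth over $\mathbb C^\times$ of relative dimension $2n$.*

*(b) The unstable points of $\mathcal M$ lie over finitely many values of $t$.*

*(c) The variety $\mathcal T$ is irreducible. The map $\pi$ is proper, surjective and generically finite of degree $n!$. It is small over $\Omega$.*

### 2.3. The sheaf $\mathfrak T$

Put $\mathbf T=\mathbf S[t^{\pm1}]/\mathbf J$, where $\mathbf J$ is the image of $\mathbb J$. By (1.3.3), the product of $\mathbf S$ induces a product on the invariants $\mathbf T^{\mathbf u}$. This is a finite $G$-equivariant $\mathcal O(\mathcal M)$-algebra. Its restriction to $\mathcal M^s$ descends to a coherent sheaf of algebras $\mathfrak T$ over $\mathcal T$.

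If we set $t=\zeta$ before taking invariants, the same construction gives a sheaf $\mathfrak T_\zeta$ over $T_\zeta$. This is the sheaf defined in [VV, sec. 2.7].

### 2.4. Ideals in the fibers of $\mathbf S$

**2.4.1. Lemma.** *For each $g\in G$, the left multiplications and the operators $u\triangleright$, $u\in\mathbf u$, generate $\operatorname{End}(\mathbf F_g)$.*

*Proof.* Let $(u_i)$ be a basis of $\mathbf u$. Suppose that $\sum a_i(u_i\triangleright\ )=0$ with $a_i\in\mathbf F_g$. For each $f\in\mathbf F$ we get
$$0=\sum a_i\,(u_i\triangleright f_{(2)})\,\iota^{-1}(f_{(1)})=\sum f(u_i)\,a_i.$$
Since $\mathbf F\to\mathbf u^*$ is onto, all $a_i$ vanish. So $\mathbf F_g\otimes\mathbf u\to\operatorname{End}(\mathbf F_g)$ is injective, and both sides have the same dimension. ∎

**2.4.2. Lemma.** *Let $A$ be a $\mathbf u$-module algebra, let $j:\mathbf F'_g\to A$ be an equivariant homomorphism, and put $P=j(C)$. Let $A'\subset A$ be the subalgebra generated by the entries of a family of equivariant matrices $Z$. Suppose that for each $V$ there is an invertible $N\in\operatorname{End}V\otimes A$ such that*
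$$[R_{21}N_1R_{12},Z_2]=0,\qquad R_{21}N_1R_{12}P_2=P_2R_{21}N_1R_{21}^{-1}.$$
*Then each $\mathbf u$-stable two-sided ideal $I$ of $A$ satisfies*
$$I\cap A'j(\mathbf F'_g)=(I\cap A')\,j(\mathbf F'_g).$$

*Proof.* Regard matrices as operators on $V\otimes W\otimes A$, by left multiplication. The operator $\Theta=R_{31}^{-1}N_1R_{13}^{-1}$ does not involve $W$, and it restricts to an automorphism of $V\otimes W\otimes I$. We have
$$\Theta=(R_{21}R_{31})^{-1}\,(R_{21}N_1R_{12})\,(R_{13}R_{12})^{-1}.$$
The two outer factors are inverse $R$-matrices between $V$ and $W\otimes A$. So they commute with all equivariant matrices placed in the second position. The hypotheses now show that $\Theta$ commutes with $A'$, and that
$$\Theta^{-1}P_2\,\Theta=P_2\,R_{13}R_{12}R_{21}R_{13}^{-1}.$$

Write $R_{12}R_{21}=\sum u'\otimes u''$. Let $a=\sum a_ij(f_i)$ belong to $I$, with $a_i\in A'$. Apply $\Theta^{-1}a\Theta$ to $v\otimes1\in V\otimes A$. Since $1$ is invariant, the result is
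$$\sum u'v\otimes a_i\,j(u''\triangleright f_i),$$
and it lies in $V\otimes I$. As $V$ varies, the coefficients of $\sum u'\otimes u''$ in the first factor span $\iota\kappa(\mathbf F'_1)=\mathbf u$. Hence the inverse image $\tilde I\subset A'\otimes\mathbf F_g$ of $I$ is stable under $1\otimes(u\triangleright\ )$ for all $u\in\mathbf u$.

By (1.2.1), for each $f'\in\mathbf F_g$ there are $u_i\in\mathbf u$ and $f'_i\in\mathbf F_g$ such that $j(f'f)=\sum j(u_i\triangleright f)\,j(f'_i)$ for all $f$. So $\tilde I$ is also stable under left multiplication by $\mathbf F_g$. By 2.4.1 it has the form $I'\otimes\mathbf F_g$, and then $I'\subset I\cap A'$. ∎

Call a point of $S$ *good* if $\varphi_i\ne0$ and $1+\varphi_1v_1+\dots+\varphi_iv_i\ne0$ for all $i$. The latter numbers are the leading principal minors of $1+v\varphi$. They are nonzero when this matrix is triangular. Since $G$ is irreducible, every $G$-orbit with $\varphi\neq0$ contains a good point.

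**2.4.3. Proposition.** *If $s\in S$ is good, the only $\mathbf u$-stable two-sided ideals of $\mathbf S_s$ are $0$ and $\mathbf S_s$.*

*Proof.* First apply 2.4.2 with $P=X$, $N=MY$, and $A'$ generated by $\mathbf W$ and $Y$. We have
$$R_{21}N_1R_{12}=(R_{21}M_1R_{21}^{-1})(R_{21}Y_1R_{12})=(R_{21}M_1R_{12})(R_{12}^{-1}Y_1R_{12}).$$
The first expression gives the required relations with $X_2$ and $Y_2$, by (1.2.1), (1.3.1) and (1.3.2). The second gives those with the generators of $\mathbf W$, by (1.3.2).

Next apply 2.4.2 with $P=Y$, $N=MYX^{-1}$, and $A'$ the image of $\mathbf W$. We have
$$R_{21}N_1R_{12}=(R_{21}M_1Y_1R_{12})(R_{12}^{-1}X_1^{-1}R_{12}).$$
Both factors commute with the generating matrices of $\mathbf W$, and the first commutes with $Y_2$. After exchanging the two indices, (1.3.1) reads
$$R_{12}^{-1}X_1^{-1}R_{12}\,Y_2=Y_2\,R_{12}^{-1}X_1^{-1}R_{21}^{-1}.$$
This gives the remaining hypothesis.

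It follows that a nonzero stable ideal has nonzero intersection with the image of $\mathbf W$. It remains to see that this image is simple. We have
$$b_iz_j=\tau^2z_jb_i\quad(j\le i),\qquad b_iz_j=z_jb_i\quad(j>i).$$
Hence $z_i^l\partial_i^l=b_i^l-b_{i-1}^l$, so $b_i^l=1+\varphi_1v_1+\dots+\varphi_iv_i$. Since $s$ is good, the image of $\mathbf W$ is generated by the units $z_i,b_i$, whose $l$-th powers are scalars. The $b_i$ commute with each other, and $l$ is odd, so the commutator form of these generators is nondegenerate on $(\mathbb Z/l)^{2n}$. They therefore generate a matrix algebra. ∎

## 3. The spherical algebra

### 3.1. Reminder on the DAHA

Let $\mathbf H$ be the DAHA of $GL_n$ over $\mathcal O(\Omega)$, at $q=\tau$. Let $o$ be the symmetrizing idempotent of the finite Hecke algebra. Put $\mathbf{SH}=o\mathbf Ho$, and let $\mathbf{SH}_\zeta$ be its specialization at $t=\zeta$. Put $\mathcal L_\Omega=\mathcal L\otimes\mathcal O(\Omega)$ and
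$$\sigma_x=\prod_{i\ne j}(x_i^l-x_j^l)(x_i^l-t^{2l}x_j^l).$$
Define $\sigma_y$ likewise. Let $H^\circ\subset H\times\Omega$ be the open set $\sigma_x\ne0$. Let
$$Q=\bigoplus_\lambda\mathcal O(H^\circ)\,\eta_{2\lambda}\subset\mathbf D_0,$$
a localized quantum torus. We use three basic facts from [C].

**(H1)** Multiplication identifies $\mathbf H$ with the tensor product of the Laurent polynomials in $x$, the finite Hecke algebra, and the Laurent polynomials in $y$. The ring $\mathcal L_\Omega$ is central.

**(H2)** The Demazure–Lusztig operators give an embedding $\mathbf{SH}\subset Q^{\Sigma_n}$. It takes $o\,p(x)$ to $p(x)$ for $p\in\Lambda$, and $o\,\mathsf e_r(y)$ to $L_r$. This fixes our normalization of the parameters and of the $y_i$.

**(H3)** There is an anti-involution of $\mathbf H$ which fixes $o$, exchanges the symmetric functions of $x$ with those of $y$, and exchanges $\sigma_x$ with $\sigma_y$ up to units.

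By (H1), the $\mathcal L_\Omega$-module $\mathbf H$ is free of finite rank. So its direct summand $\mathbf{SH}$ is projective. At $t=1$ the algebra $\mathbf{SH}$ becomes the ring of $\Sigma_n$-invariants in the quantum torus, so its rank is
$$(n!\,l^n)^2/n!=n!\,l^{2n}.$$

### 3.2. The spherical algebra in codimension one

Let $\mathbf{SH}'\subset\mathbf{SH}$ be the $\mathcal O(\Omega)$-subalgebra generated by the symmetric Laurent polynomials in $x$ and those in $y$.

**3.2.1. Proposition.** *For each prime $\mathfrak p\subset\mathcal L_\Omega$ of height at most one, we have $\mathbf{SH}'_{\mathfrak p}=\mathbf{SH}_{\mathfrak p}$, and this is an Azumaya algebra over a normal domain.*

*Proof.* The elements $\sigma_x$ and $\sigma_y$ have no common factor. So by (H3) we may assume that $\sigma_x\notin\mathfrak p$.

The quantum torus $Q$ is Azumaya over its center, which is generated by $\mathcal O(\Omega)$, $\sigma_x^{-1}$ and the elements $x_i^{\pm l}$, $\eta_{\pm2l\varepsilon_i}$. The spectrum of this center is smooth and irreducible, and $\Sigma_n$ acts freely on it. By descent, $Q^{\Sigma_n}$ is Azumaya over a normal domain. It is thus enough to show that $Q'=\mathbf{SH}'[\sigma_x^{-1}]$ equals $Q^{\Sigma_n}$.

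Write $\mathcal O=\mathcal O(H^\circ)$. By Galois descent we must show that $\mathcal OQ'=Q$. Suppose that $\eta_{2\lambda}\in\mathcal OQ'$. Then $\mathcal OQ'$ contains
$$\eta_{2\lambda}L_1=\sum_ia_i\,\eta_{2(\lambda-\varepsilon_i)},$$
where the $a_i$ are units of $\mathcal O$.

The $i$-th term generates an $(\mathcal O,\mathcal O^{\Sigma_n})$-bimodule supported on the graph of the map
$$H^\circ\to H^\circ/\Sigma_n,\qquad x\mapsto\tau^{2(\lambda-\varepsilon_i)}x.$$
These $n$ graphs are disjoint, because the $x_j^l$ are distinct and $\tau^2\ne1$. By the Chinese remainder theorem, each term lies in $\mathcal OQ'$.

Start from $\lambda=0$, and use also $L_n^{-1}=\eta_{2\omega_n}$. We obtain every $\eta_{2\lambda}$. ∎

## 4. The Azumaya algebra and its cohomology

### 4.1. The Azumaya property

**4.1.1. Proposition.** *The sheaf $\mathfrak T$ is locally free of rank $d^2$ for some $d\le l^n$, and its fibers are matrix algebras. Its restriction to $T_\zeta$ is $\mathfrak T_\zeta$ for every $\zeta$.*

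*Proof.* A stable point has $\varphi\ne0$. By equivariance and descent, it is enough to work at a point $s\in\mathcal M^s$ whose image in $S$ is good.

*Step 1.* Over $\mathcal M$, the map $\mu_t$ factors through $\mathbf F'_1=\mathbf u$. By (1.3.3), the action of $\mathbf u$ on the restriction of $\mathbf S[t^{\pm1}]$ to $\mathcal M$ is inner:
$$u\cdot a=\mu_t(u_{(1)})\,a\,\mu_t(\iota u_{(2)}).$$
So every two-sided ideal of $\mathbf S_s$ is $\mathbf u$-stable, and $\mathbf S_s$ is a matrix algebra by 2.4.3. By (F3), the completion of $\mathbf S[t^{\pm1}]$ at $s$ is then $\operatorname{End}(E)$, for a free module $E$ over the completed local ring of $S\times\mathbb C^\times$.

*Step 2.* Let $\hat{\mathcal O}$ be the completed local ring of $\mathcal M$ at $s$. It is regular by 2.2.2(a). Put $E_0=E\otimes\hat{\mathcal O}$, and let $E_s$ be the fiber of $E$. We claim that $E_s$ is a projective $\mathbf u$-module.

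Through $\mu_t$, the module $E$ is a module over the completion of $\mathbf F'$ at $1$. By 2.1 it is therefore a $\mathbf U$-module. It is flat over $\mathcal O(G^*)$ by 2.2.2(a), and $E_0=\mathbf u\otimes_{\mathbf U}E$. Hence
$$\operatorname{Tor}_i^{\mathbf u}(-,E_0)=\operatorname{Tor}_i^{\mathbf U}(-,E),$$
which vanishes for large $i$ by (F2).

The Koszul complex of $\hat{\mathcal O}$ gives a finite resolution of $E_s$ by sums of copies of $E_0$. So $E_s$ has finite projective dimension over $\mathbf u$. A finite-dimensional Hopf algebra is self-injective, and the claim follows.

*Step 3.* Choose a $\mathbf u$-linear section of $E_0\to E_s$. By Nakayama's lemma it gives an isomorphism $E_0\simeq E_s\otimes\hat{\mathcal O}$ of $\mathbf u\otimes\hat{\mathcal O}$-modules.

The left ideal of $\operatorname{End}(E_s)$ generated by the augmentation ideal of $\mathbf u$ is the annihilator of $E_s^{\mathbf u}$. So the completions of $\mathbf T$ and $\mathbf T^{\mathbf u}$ at $s$ are, respectively,
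$$\operatorname{Hom}(E_s^{\mathbf u},E_s)\otimes\hat{\mathcal O}\qquad\text{and}\qquad\operatorname{End}(E_s^{\mathbf u})\otimes\hat{\mathcal O}.$$
This description is compatible with setting $t=\zeta$. It proves everything except the bound on $d=\dim E_s^{\mathbf u}$. This number does not depend on $s$, because $\mathcal T$ is irreducible.

*Step 4.* Take $t=\tau$ and $s=(g,1,0,\varphi)$. Here $\varphi=(1,\dots,1)$, and $g\in H$ satisfies $g^\beta\ne1$ for all $\beta\ne0$. This point is good and stable. The fiber at $s$ of the module $\mathbf P\otimes\mathbf F$ is
$$E'=\mathbf P/(z_i^l-1)\otimes\mathbf F_g.$$
It is a nonzero $\mathbf S_s$-module, on which $\mu_t$ induces the tensor product action of $\mathbf u$. Thus $d\le\dim(E')^{\mathbf u}$.

For $\Psi\in(E')^{\mathbf u}$, the element $\Psi_1$ lies in $1\otimes\mathbb C[x_1,\dots,x_n]/(x_i^l-g_i)$, a space of dimension $l^n$. The proof of 1.4.2 applies to $\Psi$, and all its denominators are invertible by the choice of $g$.

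So if $\Psi_1=0$, then $\Psi_u=0$ for all $u$. The components of $\Psi$ then lie in
$$\{f\in\mathbf F_g\ ;\ \varrho(u\triangleright f)=0\ \text{for all }u\in\mathbf u\}.$$
This is a proper ideal stable under $\triangleright$, so it is zero by 2.4.1. Hence $\Psi\mapsto\Psi_1$ is injective, and $d\le l^n$. ∎

### 4.2. Small maps

**4.2.1. Lemma.** *Let $\pi:\mathcal X\to B$ be a small map, and let $\mathcal E$ be a vector bundle over $\mathcal X$.*

*(a) The sheaf $\pi_*\mathcal E$ is reflexive.*

*(b) If $\pi_*\mathcal E$ is locally free, then $R^i\pi_*\mathcal E=0$ for all $i>0$.*

*Proof.* Let $b\in B$ have codimension $c$, and let its fiber $F$ have dimension $d$. Every point of $F$ has codimension at least $c-d$ in $\mathcal X$.

(a) By smallness, the inverse image of a closed set of codimension at least two has codimension at least two. Sections of $\mathcal E$ extend across it. The torsion-free sheaf $\pi_*\mathcal E$ is therefore reflexive.

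(b) Suppose the contrary, and let $b$ be a generic point of the support of $\bigoplus_{i>0}R^i\pi_*\mathcal E$. Replace $B$ by its localization at $b$. We have $H^i(\mathcal X,\mathcal E)=0$ for $i>d$. So $d\ge1$, and hence $c\ge2d+1$.

For $1\le i\le d$, consider the exact sequence
$$H^i_F(\mathcal X,\mathcal E)\to H^i(\mathcal X,\mathcal E)\to H^i(\mathcal X\setminus F,\mathcal E).$$
The first term vanishes by depth, since $i<c-d$. By the choice of $b$, the last term is
$$H^i(B\setminus\{b\},\pi_*\mathcal E)=H^{i+1}_b(B,\pi_*\mathcal E).$$
It vanishes because $\pi_*\mathcal E$ is free and $i+1<c$. So all the higher cohomology vanishes, a contradiction. ∎

### 4.3. The main theorem

**4.3.1. Theorem.** *Let $\tau$ have odd order $l>1$.*

*(a) For every $\zeta\in\mathbb C^\times$, the sheaf $\mathfrak T_\zeta$ is an Azumaya algebra of PI-degree $l^n$ over $T_\zeta$.*

*(b) For every admissible $\zeta$, we have $H^0(T_\zeta,\mathfrak T_\zeta)\simeq\mathbf{SH}_\zeta$ as $\mathcal L$-algebras, and $H^i(T_\zeta,\mathfrak T_\zeta)=0$ for $i>0$.*

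*Proof.* Let $\mathcal T_\Omega$ be the part of $\mathcal T$ over $\Omega$, and put $\Gamma=H^0(\mathcal T_\Omega,\mathfrak T)$. By 2.2.2(c), 4.1.1 and 4.2.1(a), this is a finite reflexive $\mathcal L_\Omega$-module of rank $n!\,d^2$.

*Step 1.* The map $\phi$ induces a homomorphism $\mathcal F\to\Gamma$. Let $\Gamma'$ be the $\mathcal O(\Omega)$-subalgebra generated by its image.

Suppose that $F\in\mathcal F$ maps to zero in $\Gamma$. By 2.2.2(b), the class of $\phi(F)$ in $\mathbf T$ is killed by a nonzero polynomial $a(t)$. Applying 1.4.3 to $a(t)F$, we find that $\psi(F)$ vanishes in $\mathbf D_0$. By (H2), we obtain a surjective homomorphism of $\mathcal L_\Omega$-algebras
$$\Gamma'\to\mathbf{SH}'.$$

The source is torsion-free of rank at most $n!\,d^2\le n!\,l^{2n}$. The target has rank $n!\,l^{2n}$ by 3.2.1. Hence $d=l^n$, and the map is an isomorphism. Together with 4.1.1, this proves (a). It also identifies $\Gamma$ and $\mathbf{SH}$ with two orders in one algebra, both containing $\mathbf{SH}'$.

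*Step 2.* Let $\mathfrak p\subset\mathcal L_\Omega$ be a prime of height one. By 3.2.1 we have $\mathbf{SH}_{\mathfrak p}\subset\Gamma_{\mathfrak p}$, and $\mathbf{SH}_{\mathfrak p}$ is Azumaya over a normal domain $Z$. Therefore
$$\Gamma_{\mathfrak p}=\mathbf{SH}_{\mathfrak p}\otimes_ZZ',$$
where $Z'$ is the centralizer of $\mathbf{SH}_{\mathfrak p}$ in $\Gamma_{\mathfrak p}$.

The ring $Z'$ is finite over $Z$ and is contained in its fraction field. So $Z'=Z$ and $\Gamma_{\mathfrak p}=\mathbf{SH}_{\mathfrak p}$. Since $\Gamma$ and $\mathbf{SH}$ are both reflexive, $\Gamma=\mathbf{SH}$.

*Step 3.* In particular $\Gamma$ is projective over $\mathcal L_\Omega$. By 4.2.1(b), we have $H^i(\mathcal T_\Omega,\mathfrak T)=0$ for $i>0$. For $\zeta\in\Omega$, Proposition 4.1.1 gives an exact sequence
$$0\to\mathfrak T\xrightarrow{\ t-\zeta\ }\mathfrak T\to\mathfrak T_\zeta\to0.$$
Its long exact sequence shows that $\mathfrak T_\zeta$ has no higher cohomology, and that
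$$H^0(T_\zeta,\mathfrak T_\zeta)=\mathbf{SH}/(t-\zeta)=\mathbf{SH}_\zeta.$$
This proves (b). ∎

**4.3.2. Remarks.** (a) The first condition in the definition of admissibility is needed for the idempotent $o$ to exist. The second is used only for the smallness of $\pi$.

(b) The derived equivalence [VV, thm. 4.2.7] combines the main theorem with separate results on global dimension, Morita equivalence and splitting. Those results are not treated here.

## A. Appendix

### A.1. Proof of 1.4.2

Expand the equations $e_i\Psi=f_i\Psi=0$ by means of the coproduct. Apply $u\triangleright$, with $u$ of weight $\beta$, and then apply $\varrho$. By (1.4.1) we get
$$\Psi_{ue_i}-x^{-\alpha_i}\Psi_{e_iu}=-k_ie_i\,\eta_{-\alpha_i}\Psi_u,\qquad q^{\alpha_i\cdot\beta}\Psi_{uf_i}-q^2x^{\alpha_i}\Psi_{f_iu}=-f_i\Psi_u.$$
On the right-hand sides, $\mathbb U$ acts on $E$. We also have $\Psi_{k_\lambda u}=\eta_\lambda\Psi_u$. So it is enough to treat words in the $e_i,f_i$, and we use induction on the length.

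We work modulo combinations, with coefficients in $\mathbb U\otimes\mathbb D_0$, of the $\Psi_{u'}$ for shorter words $u'$. Two operations are available.

- Any $e_i$ may be moved past any $f_j$, because $q-q^{-1}$ is a unit of $\mathcal A$.
- By the formulas above, moving the first letter of a word to the end costs a factor $q^mx^\gamma$, where $\gamma$ is the weight of that letter.

Take $u=u_+u_-$, with $u_+$ a word in the $e_i$ and $u_-$ a word in the $f_i$. If $u_+$ is nonempty, move its letters to the end one by one, and then commute them back to the front. Otherwise rotate $u_-$ through a full turn. In both cases we get
$$(1-q^mx^\beta)\Psi_u\equiv0$$
for some $\beta\ne0$. This completes the induction.

Only the equations $e_i\Psi=f_i\Psi=0$ and (1.4.1) were used. Hence, for $g\in H$, the argument applies equally at $q=\tau$ to $\mathbf F_g$ and the induced map $\varrho:\mathbf F_g\to\mathbb C[x_1,\dots,x_n]/(x_i^l-g_i)$. ∎

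### A.2. Proof of 2.2.2

Write $\xi=t^{2l}$.

(a) Fix $t$. Let $c$ be a matrix which is orthogonal, for the trace form, to the image of the differential of (2.2.1). Then
$$gc=\xi cg,\qquad ca=\xi ac,\qquad\varphi c=0.$$
The image of $c$ is preserved by $a,g$ and lies in $\ker\varphi$. So $c=0$ at a stable point. Thus $\mathcal M^s$ is smooth over $\mathbb C^\times$ and has codimension $n^2$ in $S\times\mathbb C^\times$. Both assertions follow.

(b) On a subspace of $\ker\varphi$ of dimension $r\geq1$ which is preserved by $a,g$, we have $ag=\xi ga$. Taking determinants gives $\xi^r=1$. So every point is stable unless $\xi$ is a root of unity of order at most $n$.

(c) We first prove properness. In (2.2.1), allow $a$ and $g$ to be arbitrary matrices, and give $a,g,w,\varphi$ degree one. By the first fundamental theorem of invariant theory, the ring of invariants is generated over $\mathbb C[t^{\pm1}]$ by the functions $\operatorname{tr}(\mathsf m)$ and
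$$\varphi\,\mathsf m\,w=-\operatorname{tr}\big(\mathsf m\,(ag-\xi ga)\big),$$
where $\mathsf m$ is a word in $a,g$.

Suppose that $a$ and $g$ are nilpotent. We recall the classical rank one argument, compare [Gu], which shows that they are simultaneously triangular. We may assume that $a\ne0$. If $\varphi$ vanishes on $\ker a$, then $g$ preserves $\ker a$. If it does not, then $w\in\operatorname{im}a$, and $g$ preserves $\operatorname{im}a$. Induction on $n$ finishes the argument.

So all invariants of positive degree vanish when $a$ and $g$ are nilpotent. By the Nullstellensatz and the graded Nakayama lemma, the ring of invariants is finite over the subring generated by $t^{\pm1}$ and the coefficients of the two characteristic polynomials. Inverting the determinants shows that $\mathcal M/\!\!/G$ is finite over $\mathcal L[t^{\pm1}]$. Hence $\pi$ is proper. It is finite over each value of $t$ at which all points are stable.

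If $\zeta^{2l}=1$, then $T_\zeta$ is the Hilbert scheme of $n$ points of $(\mathbb C^\times)^2$. This variety is connected, and its Hilbert–Chow morphism is birational and semismall; see [N, chap. 1, 2, 6]. On $T_\zeta$, the map $\pi$ is the Hilbert–Chow morphism followed by a finite map of degree $n!$.

By (a), each component of $\mathcal T$ has dimension $2n+1$ and dominates $\mathbb C^\times$. So $\pi$ is generically finite on it, and hence surjective on it by properness. Every component therefore meets the connected fiber $T_1$. As $\mathcal T$ is smooth, it is irreducible. Over a general point with $t=1$, the map $\pi$ is étale with $n!$ preimages, which gives its degree.

Finally, let $b$ be a point over $\Omega$ whose fiber has dimension $d>0$. Then $b$ lies in a hypersurface $t=\zeta$ with $\zeta^{2l}=1$. By semismallness, its codimension in this hypersurface is at least $2d$. Its codimension in the whole base is thus at least $2d+1$. ∎

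## List of notations

- **1.1:** $\mathcal A,\ \mathbb U,\ \dot{\mathbb U},\ \mathbb F,\ \mathbb P,\ R,\ C,\ z_i$
- **1.2:** $\mathbb F',\ \kappa,\ \Lambda,\ p_P$
- **1.3:** $\mathbb D,\ \mathbb W,\ \mathbb S,\ \mathbb J,\ X,\ Y,\ M,\ b_i,\ \partial_i,\ \mu,\ \mu_t$
- **1.4:** $\mathbb D_0,\ \eta_\lambda,\ \varrho,\ \Psi_u,\ L_r,\ \mathcal F,\ \phi,\ \psi$
- **2.1:** $\mathbf u,\ S,\ m$
- **2.2:** $\mathcal M,\ \mathcal T,\ T_\zeta,\ \mathcal L,\ \pi,\ \Omega$
- **2.3:** $\mathbf T,\ \mathfrak T,\ \mathfrak T_\zeta$
- **3.1, 3.2:** $\mathbf{SH},\ \mathbf{SH}',\ \mathcal L_\Omega,\ \sigma_x,\ \sigma_y,\ Q$
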